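\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\title{A short proof that the Morse boundary embeds in the Martin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cordes, Dussaule and Gekhtman proved that the Morse boundary of a non-elementary hierarchically hyperbolic group maps continuously and injectively to the Martin boundary of any finitely supported irreducible random walk. Liu and Yang extended this to all finitely generated non-amenable groups. We give a short elementary proof of the general statement. It starts from the definition of a Morse geodesic, and the only substantial result it quotes is that the spectral radius of the walk is less than one.
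\end{abstract}

\maketitle

\section{Introduction}

The Gromov boundary of a hyperbolic group records the directions in which a geodesic can go to infinity. In an arbitrary finitely generated group $\Gamma$, one can still record the directions that behave hyperbolically. Given a function $N:[1,\infty)\times[0,\infty)\to[0,\infty)$, called a Morse gauge, a geodesic $\alpha$ is \emph{$N$-Morse} if every $(L,c)$-quasi-geodesic with endpoints on $\alpha$ lies in the $N(L,c)$-neighborhood of $\alpha$. The asymptotic classes of Morse rays form the Morse boundary $\partial_M\Gamma$, introduced by Cordes \cite{Cordes} following Charney and Sultan \cite{CS}. It carries the direct limit topology over all gauges.

A random walk on $\Gamma$ with step distribution $\mu$ provides another boundary. If the walk is transient, with Green function $G$, its Martin boundary $\partial_\mu\Gamma$ consists of the limits of the functions $G(\cdot,z)/G(e,z)$ as $z$ goes to infinity. For finitely supported walks on non-elementary hyperbolic groups, Ancona \cite{Ancona} identified it with the Gromov boundary. The following theorem extends part of this identification to other groups.

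\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated non-amenable group, and let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ as a semigroup. Then the identity of $\Gamma$ extends to an injective map
$$\Phi:\partial_M\Gamma\to\partial_\mu\Gamma,$$
which is continuous for the direct limit topology. Its image consists of minimal points.
\end{theorem}

Cordes, Dussaule and Gekhtman \cite[Theorem~1.1]{CDG} proved this for non-elementary hierarchically hyperbolic groups, and for non-elementary relatively hyperbolic groups whose parabolic subgroups have empty Morse boundary. These groups act non-elementarily on hyperbolic spaces, so they contain non-abelian free groups and Theorem~\ref{thm:main} applies to them. The relatively hyperbolic case also follows from \cite{GGPY}. The statement for all non-amenable groups is due to Liu and Yang \cite{LY}. What we contribute is a simpler proof. It also gives the Ancona inequalities along Morse geodesics, which are \cite[Theorem~1.2]{CDG} and, in general, \cite[Theorem~3.6]{LY}.

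\begin{theorem}\label{thm:ancona}
Let $\Gamma$ and $\mu$ be as above. For every Morse gauge $N$ there is $C$ such that, whenever $x,y,z\in\Gamma$ lie in this order on an $N$-Morse geodesic,
$$C^{-1}G(x,y)G(y,z)\le G(x,z)\le C\,G(x,y)G(y,z).$$
\end{theorem}

The proof in \cite{CDG} obtains these inequalities from an acylindrical action, a distance formula and a surgery on trajectories. To build and study $\Phi$, it then uses the Martin representation theorem, a result on ratios of minimal harmonic functions, the thinness of Morse triangles, and a finer deviation inequality for continuity. Liu and Yang prove the inequalities without the hypotheses on $\Gamma$ made in \cite{CDG}, and refer to the argument of \cite{CDG} for the boundary map.

\medskip
We replace these ingredients with three short lemmas.
\begin{enumerate}
\item An Ancona inequality holds between two sets as soon as every path crossing from one to the other is long. The proof is the summation of one geometric series (Lemma~\ref{lem:crossing}).
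\item Making travel cheap outside a suitable tube around a Morse geodesic creates no shortcut. Indeed, a cheapest path is a quasi-geodesic, so it stays in the tube (Lemma~\ref{lem:cost}).
\item At most one normalized positive harmonic function $h$ satisfies an inequality $h(x)\le C\,G(x,\alpha_m)h(\alpha_m)$ along a given ray $\alpha$ (Lemma~\ref{lem:unique}). This inequality passes to limits, so the existence and the continuity of $\Phi$ follow together.
\end{enumerate}

Each lemma has antecedents. Playing the spectral gap against the Harnack inequality is Ancona's idea \cite{Ancona}, and cutting a trajectory where it passes from one half of a tube to the other comes from Mathieu and Sisto \cite{MS}, as used in \cite[Section~3.1]{CDG}. Lemma~\ref{lem:cost} is a form of the known superlinear divergence, or middle recurrence, of Morse geodesics \cite{DMS,ACGH,ADT}. The inequalities we deduce from these two lemmas are close to special cases of those in \cite{LY} for Morse subsets with narrow points. Lemma~\ref{lem:unique} is a variant of the classical minimality argument, which \cite[Lemma~4.1]{CDG} adapts from Kaimanovich \cite{Kaimanovich}. We use none of these results as input. The harmonic measure of the Morse boundary, also studied in \cite{CDG}, is not considered here.

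\subsection*{Organization of the paper}
Section~\ref{sec:background} defines the two boundaries and collects standard estimates on the Green function. Section~\ref{sec:deviation} contains the first two lemmas and the proof of Theorem~\ref{thm:ancona}. Section~\ref{sec:map} contains the third lemma and the proof of Theorem~\ref{thm:main}.

\section{Random walks and boundaries}\label{sec:background}

Throughout, $\Gamma$ and $\mu$ are as in Theorem~\ref{thm:main}. We fix a finite symmetric generating set $S$, with word metric $d$ and closed balls $B(x,r)$, and we write $|x|=d(e,x)$. All constants may depend on $\Gamma$, $S$ and $\mu$.

\subsection{The Green function and the Martin boundary}

Let $J\ge1$ be the largest word length of an element of the support of $\mu$. A \emph{path} with $\ell\ge0$ steps is a sequence $(x_0,\dots,x_\ell)$ in $\Gamma$ with $d(x_{i-1},x_i)\le J$ for all $i$. In particular, word geodesics are paths. The \emph{weight} of a path is $\prod_i\mu(x_{i-1}^{-1}x_i)$, which may be zero. The paths from $x$ to $y$ with $\ell$ steps have total weight $p_\ell(x,y)=\mu^{*\ell}(x^{-1}y)$, and the Green function is
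$$G(x,y)=\sum_{\ell\ge0}p_\ell(x,y).$$
A function $f$ is \emph{harmonic} if $f(x)=\sum_g\mu(g)f(xg)$ for all $x$, and \emph{superharmonic} if $f(x)\ge\sum_g\mu(g)f(xg)$ for all $x$.

Choose $\lambda\ge\#S+1$ so that every $s\in S$ satisfies $\mu^{*k}(s)\ge1/\lambda$ for some $k$. Then a ball of radius $r$ has at most $\lambda^r$ elements, and for all $x,y$ there is $k$ with $p_k(x,y)\ge\lambda^{-d(x,y)}$. This gives the Harnack inequalities
\begin{equation}\label{eq:harnack}
G(x,y)\le\lambda^{d(x,x')+d(y,y')}G(x',y'),\qquad h(x)\le\lambda^{d(x,x')}h(x'),
\end{equation}
where $h$ is any non-negative harmonic function.

Non-amenability enters through the following classical result, which does not require $\mu$ to be symmetric; see also \cite[Section~12]{Woess}.

\begin{theorem*}[Kesten \cite{Kesten}, Day \cite{Day}]
If $\Gamma$ is non-amenable and the support of $\mu$ generates $\Gamma$ as a semigroup, then $\rho=\limsup_n p_n(e,e)^{1/n}<1$.
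\end{theorem*}

Since $p_n(e,e)^k\le p_{nk}(e,e)$, we have $p_n(e,e)\le\rho^n$ for every $n$. Closing up paths, we get $p_\ell(u,v)p_k(v,u)\le\rho^{\ell+k}$ for every $k$, hence
\begin{equation}\label{eq:gap}
p_\ell(u,v)\le\lambda^{d(u,v)}\rho^\ell .
\end{equation}
Thus $G$ is finite. Moreover,
\begin{equation}\label{eq:decay}
\sum_{x\in\Gamma}G(e,x)G(x,e)=\sum_{n\ge0}(n+1)p_n(e,e)<\infty .
\end{equation}
The walk started at $x$ visits $y$ with probability $G(x,y)/G(e,e)$. Stopping it at its first visit shows that every non-negative superharmonic function $f$ satisfies
\begin{equation}\label{eq:stop}
G(x,y)f(y)\le G(e,e)f(x).
\end{equation}

The Martin kernel is $K_z(x)=G(x,z)/G(e,z)$. The Martin compactification $\Gamma\cup\partial_\mu\Gamma$ is the compact metrizable space in which $\Gamma$ is open, discrete and dense, to which every function $z\mapsto K_z(x)$ extends continuously, and in which distinct boundary points $\xi$ have distinct kernels $K_\xi$; see \cite[Section~24]{Woess}. The function $K_z$ is harmonic except at $z$, and $\mu$ has finite support. So for $\xi\in\partial_\mu\Gamma$, the function $K_\xi$ is positive and harmonic, with $K_\xi(e)=1$. A positive harmonic function $h$ is \emph{minimal} if every harmonic $f$ with $0\le f\le h$ is a multiple of $h$. The point $\xi$ is minimal if $K_\xi$ is.

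\subsection{The Morse boundary}

We write $\alpha_s$ for the vertices of a geodesic $\alpha$ in the Cayley graph, where $s$ runs over an interval of integers. Two rays $\alpha,\beta$ from $e$ are \emph{equivalent} if $d(\alpha_m,\beta_m)$ is bounded. It is enough that $\beta$ lie in a bounded neighborhood of $\alpha$, because $d(\beta_m,\alpha_s)\le R$ forces $|m-s|\le R$. The Morse boundary $\partial_M\Gamma$ is the set of classes of Morse rays from $e$. We regard the class of a ray as its endpoint.

Let $X_N\subset\Gamma\cup\partial_M\Gamma$ be the set of endpoints of $N$-Morse segments and rays starting at $e$. The points of $\Gamma$ are isolated in $X_N$. A sequence $\omega_k$ converges to a boundary point $\omega$ of $X_N$ if the $\omega_k$ are the endpoints of $N$-Morse geodesics $\alpha^k$ from $e$, every subsequence of which has a further subsequence converging pointwise to a ray in the class $\omega$. The closed subsets of $X_N$ are those containing the limits of their convergent sequences. On $\partial_M^N\Gamma=X_N\setminus\Gamma$, this is the topology of \cite{Cordes}. A map on $\Gamma\cup\partial_M\Gamma$, respectively on $\partial_M\Gamma$, is continuous for the direct limit topology if it is continuous on every $X_N$, respectively on every $\partial^N_M\Gamma$.

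\section{Deviation inequalities}\label{sec:deviation}

For the rest of the paper, we fix $\epsilon\in(0,1]$ such that $\lambda^{4\epsilon}\rho<1$.

\subsection{A criterion in non-amenable groups}

Let $U,V\subset\Gamma$. A \emph{crossing} from $U$ to $V$ is a path $(x_0,\dots,x_\ell)$ with $x_0\in U$, $x_\ell\in V$ and $x_i\notin U\cup V$ for $0<i<\ell$. The sets may overlap, and $\ell=0$ is allowed.

\begin{lemma}\label{lem:crossing}
Let $y\in\Gamma$ and $b\ge0$. Assume that every crossing from $U$ to $V$, with $\ell$ steps and with endpoints $u$ and $v$, satisfies
$$d(u,y)+d(y,v)\le\epsilon\ell+b.$$
Then for all $x\in U$ and $z\in V$,
$$G(x,z)\le\frac{\lambda^{4b}}{1-\lambda^{4\epsilon}\rho}\,G(x,y)G(y,z).$$
\end{lemma}

\begin{proof}
Every path from $x$ to $z$ contains a crossing: take its first visit to $V$, and its last visit to $U$ up to that time. Put $r_\ell=\epsilon\ell+b$, and let $E_\ell$ be the set of pairs $(u,v)$ with $d(u,y)+d(y,v)\le r_\ell$. Cutting each path at the ends of this crossing gives
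$$G(x,z)\le\sum_{\ell\ge0}\ \sum_{(u,v)\in E_\ell}G(x,u)\,p_\ell(u,v)\,G(v,z).$$
The set $E_\ell$ has at most $\lambda^{2r_\ell}$ elements. For each of them, \eqref{eq:harnack} and \eqref{eq:gap} give
$$G(x,u)G(v,z)\le\lambda^{r_\ell}G(x,y)G(y,z),\qquad p_\ell(u,v)\le\lambda^{r_\ell}\rho^\ell .$$
Hence $G(x,z)\le G(x,y)G(y,z)\sum_{\ell\ge0}\lambda^{4(\epsilon\ell+b)}\rho^\ell$.
\end{proof}

\subsection{Ancona inequalities along Morse geodesics}

Let $\alpha$ be an $N$-Morse geodesic. Set $M=4J/\epsilon$ and $D=N(M,M)$. The \emph{tube} of $\alpha$ is $\bigcup_sB(\alpha_s,D)$. We define the \emph{$\alpha$-cost} of a path by charging $J$ for each step that ends in the tube and $\epsilon/4$ for each other step. In particular, no step costs more than $J$.

\begin{lemma}\label{lem:cost}
Every path from $\alpha_s$ to $\alpha_t$ has $\alpha$-cost at least $|t-s|$.
\end{lemma}

\begin{proof}
Only finitely many paths from $\alpha_s$ cost less than a given amount, so there is a cheapest path $(q_0,\dots,q_n)$ from $\alpha_s$ to $\alpha_t$. For $i<j$, its portion from $q_i$ to $q_j$ costs at least $\epsilon(j-i)/4$. This portion costs at most $Jd(q_i,q_j)$, since we could replace it with a word geodesic. Therefore
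$$(j-i)/M\le d(q_i,q_j)\le J(j-i)\le M(j-i),$$
and $\tau\mapsto q_{\lfloor\tau\rfloor}$ is an $(M,M)$-quasi-geodesic with endpoints on $\alpha$. By the Morse property, every $q_i$ lies in the tube. So the cheapest path costs $Jn\ge|t-s|$.
\end{proof}

In the first application, the starting point $x$ may lie off the geodesic, and the constant does not depend on $x$. This uniformity will give the continuity of $\Phi$.

\begin{proposition}\label{prop:along}
For every Morse gauge $N$, there is $C_N$ such that for every $N$-Morse geodesic $\alpha$ with $\alpha_0=e$,
$$G(x,\alpha_n)\le C_N\,G(x,\alpha_m)G(\alpha_m,\alpha_n)\qquad\text{whenever } 2J|x|\le m\le n.$$
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:crossing} with $y=\alpha_m$ and
$$U=B\Big(e,\frac m{2J}\Big)\cup\bigcup_{s\le m}B(\alpha_s,D),\qquad V=\bigcup_{t\ge m}B(\alpha_t,D).$$
Note that $x\in U$, that $\alpha_n\in V$, and that $U\cup V$ contains the tube.

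\begin{center}
\begin{tikzpicture}[scale=.85]
\fill[gray!20] (0,0) circle (1.3);
\fill[gray!20] (0,-.35) rectangle (5,.35);
\fill[gray!50] (5,-.35) rectangle (10.3,.35);
\draw (0,0)--(10.3,0);
\draw plot[smooth] coordinates {(-.6,.5) (-.2,.9) (.3,.6) (.78,1.04)};
\draw[very thick] plot[smooth] coordinates {(.78,1.04) (2,1.6) (3.4,1.2) (5,1.6) (6.4,1.1) (7,.35)};
\draw plot[smooth] coordinates {(7,.35) (7.5,.1) (8.3,.7) (9.5,0)};
\foreach \p in {(0,0),(-.6,.5),(.78,1.04),(5,0),(7,.35),(9.5,0)} {\fill \p circle (1.6pt);}
\node at (0,-.3) {$e$};
\node at (-.85,.35) {$x$};
\node at (.7,1.35) {$u$};
\node at (7.15,.65) {$v$};
\node at (5,-.6) {$\alpha_m$};
\node at (9.5,-.6) {$\alpha_n$};
\node at (2.6,-.65) {$U$};
\node at (7.4,-.65) {$V$};
\end{tikzpicture}
\end{center}

Consider a crossing from $u\in U$ to $v\in V$ with $\ell$ steps. Choose $t\ge m$ with $d(v,\alpha_t)\le D$. There is $s\le m$ such that, with $r=t-s$,
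$$d(\alpha_s,u)\le D+\frac r{2J}.$$
Indeed, we can take $s=0$ if $u$ lies in the ball around $e$, and otherwise $u$ lies in some $B(\alpha_s,D)$ with $s\le m$.

Only the last step of the crossing can end in the tube, so its $\alpha$-cost is at most $J+\epsilon\ell/4$. Extend it by word geodesics to a path from $\alpha_s$ to $\alpha_t$. By Lemma~\ref{lem:cost},
$$r\le\Big(JD+\frac r2\Big)+\Big(J+\frac{\epsilon\ell}4\Big)+JD,$$
that is, $r\le\epsilon\ell/2+2J(2D+1)$. Since $s\le m\le t$, we conclude that
$$d(u,\alpha_m)+d(\alpha_m,v)\le2r+2D\le\epsilon\ell+4J(2D+1)+2D.$$
This is the hypothesis of Lemma~\ref{lem:crossing}, with $b$ depending only on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ancona}]
After a translation, we can assume that $x=e$. The upper bound is then Proposition~\ref{prop:along}. The lower bound is \eqref{eq:stop} for $f=G(\cdot,z)$.
\end{proof}

The second application will give injectivity.

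\begin{proposition}\label{prop:between}
Let $\alpha$ and $\beta$ be inequivalent Morse rays from $e$. There is $C$ such that
$$G(\alpha_m,\beta_n)\le C\,G(\alpha_m,e)G(e,\beta_n)\qquad\text{for all }m,n\ge0.$$
\end{proposition}

\begin{proof}
Choose a gauge $N$ for both rays, and let $U$ and $V$ be the tubes of $\alpha$ and $\beta$. If $\beta_t\in U$, then $(\beta_0,\dots,\beta_t)$ followed by a shortest geodesic to $\alpha$ is a $(1,2D)$-quasi-geodesic, so it stays within $N(1,2D)$ of $\alpha$. As the rays are inequivalent, this happens for only finitely many $t$. By symmetry, there is $k$ such that each ray has at most $k$ vertices in the tube of the other.

Consider a crossing from $u\in B(\alpha_s,D)$ to $v\in B(\beta_t,D)$ with $\ell$ steps. Extend it by word geodesics to a path from $\alpha_s$ to $\beta_t$, and then follow $\beta$ back to $e=\alpha_0$. This last part has $\alpha$-cost at most $Jk+\epsilon t/4$, so Lemma~\ref{lem:cost} gives
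$$s\le J(2D+k+1)+\epsilon(\ell+t)/4.$$
Exchanging the rays and reversing the crossing, we also get
$$t\le J(2D+k+1)+\epsilon(\ell+s)/4.$$
Adding these and using $\epsilon\le1$ yields $s+t\le\epsilon\ell+4J(2D+k+1)$. Since $|u|+|v|\le s+t+2D$, Lemma~\ref{lem:crossing} applies with $y=e$.
\end{proof}

\section{From Morse rays to Martin kernels}\label{sec:map}

\subsection{Construction of the map}

We first single out the property that will characterize the limit of a ray.

\begin{definition}
Let $\alpha$ be a geodesic ray from $e$. A positive harmonic function $h$ with $h(e)=1$ is \emph{attached} to $\alpha$ if there is $C$ such that, for every $x\in\Gamma$,
$$h(x)\le C\,G(x,\alpha_m)h(\alpha_m)$$
for all large enough $m$. The threshold for $m$ may depend on $x$, but $C$ may not.
\end{definition}

By \eqref{eq:harnack}, a function attached to $\alpha$ is attached to every ray equivalent to $\alpha$.

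\begin{lemma}\label{lem:unique}
At most one function is attached to a given ray, and such a function is minimal.
\end{lemma}

\begin{proof}
Let $h$ be attached to $\alpha$. We claim that every non-negative harmonic function $f$ satisfies
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\frac{f(\alpha_m)}{h(\alpha_m)}=\inf_\Gamma\frac fh .
\end{equation}
Subtracting a multiple of $h$ from $f$, we can assume that the infimum is $0$. For each $x$ and all large $m$, the definition and \eqref{eq:stop} give
$$\frac{f(\alpha_m)}{h(\alpha_m)}\le C\,\frac{G(x,\alpha_m)f(\alpha_m)}{h(x)}\le C\,G(e,e)\frac{f(x)}{h(x)}.$$
The right-hand side is arbitrarily small for suitable $x$, which proves the claim.

Suppose that $h'$ is also attached to $\alpha$. Applying \eqref{eq:limit} to $h'/h$ and to $h/h'$ gives $\inf(h'/h)\cdot\inf(h/h')=1$. Both factors are at most $1$, because $h(e)=h'(e)$. So both equal $1$, and $h=h'$.

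If $f$ is harmonic and $0\le f\le h$, then \eqref{eq:limit} for $f$ and for $h-f$ gives $\inf(f/h)=\sup(f/h)$. So $h$ is minimal.
\end{proof}

Let $\alpha$ be an $N$-Morse geodesic from $e$. Dividing the inequality of Proposition~\ref{prop:along} by $G(e,\alpha_n)$, we see that
\begin{equation}\label{eq:key}
K_\xi(x)\le C_N\,G(x,\alpha_m)K_\xi(\alpha_m)\qquad\text{if }m\ge2J|x|,
\end{equation}
for $\xi=\alpha_n$ with $n\ge m$. When $\alpha$ is a ray, \eqref{eq:key} therefore holds for every accumulation point $\xi\in\partial_\mu\Gamma$ of the sequence $(\alpha_n)$. Hence $K_\xi$ is attached to $\alpha$. By Lemma~\ref{lem:unique} and compactness, $\alpha_n$ converges to a minimal point of $\partial_\mu\Gamma$, which depends only on the class of $\alpha$. We define
$$\Phi([\alpha])=\lim_{n\to\infty}\alpha_n,$$
and we set $\Phi(g)=g$ for $g\in\Gamma$.

\subsection{Injectivity}

\begin{proposition}\label{prop:injective}
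The map $\Phi$ is injective.
\end{proposition}

\begin{proof}
Suppose that two inequivalent $N$-Morse rays $\alpha$ and $\beta$ from $e$ have the same limit $\xi$. Dividing the inequality of Proposition~\ref{prop:between} by $G(e,\beta_n)$ and letting $n\to\infty$ gives $K_\xi(\alpha_m)\le C\,G(\alpha_m,e)$. Together with \eqref{eq:key} at $x=e$, this yields
$$1\le C_N\,G(e,\alpha_m)K_\xi(\alpha_m)\le C_NC\,G(e,\alpha_m)G(\alpha_m,e)$$
for every $m$, which contradicts \eqref{eq:decay}.
\end{proof}

\subsection{Continuity}

\begin{proposition}\label{prop:continuous}
For every Morse gauge $N$, the map $\Phi:X_N\to\Gamma\cup\partial_\mu\Gamma$ is continuous.
\end{proposition}

\begin{proof}
Let $\alpha^k$ be $N$-Morse segments or rays from $e$, with endpoints $\omega_k$, that converge pointwise to a ray $\alpha$ in a class $\omega\in\partial_M\Gamma$. By the definition of the topology, it suffices to show that $\xi_k=\Phi(\omega_k)$ converges to $\Phi(\omega)$.

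Fix $x$ and $m\ge2J|x|$. For large $k$, we have $\alpha^k_m=\alpha_m$, so \eqref{eq:key} for $\alpha^k$ reads
$$K_{\xi_k}(x)\le C_N\,G(x,\alpha_m)K_{\xi_k}(\alpha_m).$$
Any accumulation point $\xi$ of $(\xi_k)$ satisfies the same inequality. It lies in $\partial_\mu\Gamma$, because the lengths of the $\alpha^k$ tend to infinity. Thus $K_\xi$ is attached to $\alpha$. So is $K_{\Phi(\omega)}$, and Lemma~\ref{lem:unique} gives $\xi=\Phi(\omega)$. By compactness, $\xi_k$ converges to $\Phi(\omega)$.
\end{proof}

Therefore $\Phi$ is a continuous extension of the identity to $\Gamma\cup\partial_M\Gamma$, and its restriction to $\partial_M\Gamma$ is continuous for the direct limit topology. It is injective by Proposition~\ref{prop:injective}, and it sends $\partial_M\Gamma$ to minimal points by construction. This proves Theorem~\ref{thm:main}. \qed

\medskip
Since each $\partial_M^N\Gamma$ is compact (see \cite[Proposition~3.12]{Cordes} and \cite{CSZ}), we also recover the fact, noted in \cite{CDG}, that $\Phi$ restricts to a topological embedding of $\partial^N_M\Gamma$.

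\end{document}
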